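\documentclass[10pt]{amsart}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bV}{\mathbf{V}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Threshold dynamics for the inhomogeneous NLS]{Threshold dynamics for the energy-critical inhomogeneous NLS without symmetry or finite mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

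\begin{abstract}
We classify the solutions of $i\partial_tu+\Delta u+|x|^{-b}|u|^{\frac{4-2b}{d-2}}u=0$ at the energy of the ground state $W$, for all $d\ge3$, all $0<b<\min\{2,\frac d2\}$ and arbitrary data in $\dot H^1(\R^d)$. Such a solution scatters in both time directions, blows up in finite time in both directions, or equals one of three solutions $W,W^+,W^-$ up to symmetries. We also show that $W^+$ blows up in finite negative time, and that below the threshold every solution with kinetic energy larger than that of $W$ blows up in finite time. Radial symmetry, finite mass and finite variance are never assumed. The main tool is a Virial weight adapted to the solution. For small $b$ it is built by solving Monge--Amp\`ere problems at infinitely many scales.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}
This paper is concerned with the focusing energy-critical inhomogeneous nonlinear Schr\"odinger equation
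\begin{equation}\label{nls}
\begin{cases}
i\partial_tu+\Delta u+|x|^{-b}|u|^\alpha u=0,\qquad (t,x)\in\R\times\R^d,\\
u(0)=u_0\in\dot H^1(\R^d),
\end{cases}
\end{equation}
where
\begin{equation}\label{range}
d\ge3,\qquad 0<b<\min\{2,\tfrac d2\},\qquad \alpha=\tfrac{4-2b}{d-2}.
\end{equation}
The coefficient $|x|^{-b}$ models a medium whose nonlinear response varies in space. Both the flow and the scaling $u\mapsto\lambda^{\frac{d-2}2}u(\lambda^2t,\lambda x)$ preserve the energy
\[
E(u)=\tfrac12K(u)^2-\tfrac1{\alpha+2}P(u),\qquad K(u):=\|\nabla u\|_{L^2},\qquad P(u):=\int|x|^{-b}|u|^{\alpha+2}dx .
\]
The Cauchy problem is locally well posed in the range (\ref{range}), see \cite{AT,LiuZhang,Park}. We say that $u$ scatters as $t\to\pm\infty$ if $e^{-it\Delta}u(t)$ has a limit in $\dot H^1$. An obstruction to scattering is the stationary solution
\[
W(x)=\Big(1+\frac{|x|^{2-b}}{(d-2)(d-b)}\Big)^{-\frac{d-2}{2-b}},
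\]
called the ground state. Below its energy the following is known.

\begin{theorem}[\cite{CHL,CL,GM,LiuZhang,Park}]\label{T0}
Assume (\ref{range}) and $E(u_0)<E(W)$.\\
(a) If $K(u_0)<K(W)$, then $u$ is global and scatters in both time directions.\\
(b) If $K(u_0)>K(W)$, and if $xu_0\in L^2$ or $u_0$ is a radial $H^1$ function, then $u$ blows up in finite time.
\end{theorem}

Solutions with $E(u_0)=E(W)$ are called threshold solutions. For $b=0$ their study goes back to Duyckaerts and Merle \cite{DM}, see also \cite{CFR,LZ}. Liu, Yang and Zhang \cite{LYZ} classified the threshold solutions of (\ref{nls}) for $3\le d\le5$ and $0<b<1-\frac12(d-4)^2$. When $K(u_0)>K(W)$ they require $u_0$ to be radial and in $L^2$, and they obtain the blowup of the special solution $W^+$ only for $d=5$. Campos, Farah and Murphy \cite{CFM} treated the case $(d,b)=(3,1)$. They also assume radial symmetry when $K(u_0)>K(W)$, and they leave the blowup of $W^+$ open.

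Our purpose is to remove all of these restrictions. We begin with the special solutions.

\begin{theorem}\label{T1}
Assume (\ref{range}). There exist radial threshold solutions $W^\pm$, defined at least on $[0,\infty)$, and $c>0$ such that
\[
\|W^\pm(t)-W\|_{\dot H^1}\lesssim e^{-ct},\qquad t\ge0 .
\]
The solution $W^-$ is global, satisfies $K(W^-(t))<K(W)$, and scatters as $t\to-\infty$. The solution $W^+$ satisfies $K(W^+(t))>K(W)$ and blows up in finite negative time.
\end{theorem}

Together with $W$, these are the only threshold solutions that behave differently from subthreshold ones.

\begin{theorem}\label{T2}
Assume (\ref{range}), and let $u_0\in\dot H^1(\R^d)$ satisfy $E(u_0)=E(W)$.\\
(a) If $K(u_0)<K(W)$, then $u$ scatters in both time directions, or $u=W^-$ up to symmetries.\\
(b) If $K(u_0)=K(W)$, then $u=W$ up to symmetries.\\
(c) If $K(u_0)>K(W)$, then $u$ blows up in finite time in both directions, or $u=W^+$ up to symmetries.
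\end{theorem}

The same method removes the extra hypotheses from Theorem \ref{T0}(b).

\begin{theorem}\label{T3}
Assume (\ref{range}). If $u_0\in\dot H^1(\R^d)$, $E(u_0)<E(W)$ and $K(u_0)>K(W)$, then $u$ blows up in finite time in both directions.
\end{theorem}

\begin{remark}
The symmetries are phase rotation, scaling, time translation, and the time reversal $u(t)\mapsto\bar u(-t)$.
\end{remark}

\begin{remark}
The range (\ref{range}) is the whole range of the Cauchy theory quoted above. We say nothing about $d=3$, $\frac32\le b<2$.
\end{remark}

For $b=0$, Ma, Miao, Yang, Zhang and Zheng \cite{MMYZZ} recently removed the finite mass assumption for radial data. They combine a local mass flux estimate, in the spirit of Merle and Rapha\"el \cite{MR}, with a no-return lemma, and we follow this outline. Without radial symmetry there is a further difficulty. The solution may concentrate far from the origin, where a truncated Virial weight does not see it. Away from the origin, (\ref{nls}) behaves like the homogeneous equation with power $\alpha$, whose critical Sobolev index is $s/2$, where
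\[
s:=d-\frac4\alpha<2 .
\]
There are three regimes.
\begin{itemize}
\item If $s\le0$, that is $b\ge\frac4d$, the Gagliardo--Nirenberg inequality controls the exterior potential energy. This is familiar for inhomogeneous equations, see \cite{CF}.
\item If $0<s\le1$, one can use weights that are sums of functions of one variable, adapted to the marginals of $|u|^2$. Such weights were introduced, through a projection and a logarithmic average, by B.~Yang \cite{Yang} for $H^1$ solutions of the cubic NLS in $\R^3$. The homogeneous equation with $0<s\le 1$ is treated in \cite{Half}. Subsection \ref{s:1d} is a version of that construction, and we claim no novelty for its idea.
\item If $1<s<2$, that is $b<\frac2{d-1}$, a concentrating bubble has small one-dimensional marginals, and these weights do not detect it. We know of no earlier substitute for radial symmetry or finite variance in this regime, even for the homogeneous equation (see Remark \ref{R:hom}).
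\end{itemize}

The argument proceeds as follows.

The first step (Sections \ref{s:mod}--\ref{s:exist}) is the analysis near $W$. Since $W$ is rough at the origin, we modulate against smooth test functions, much as in \cite{CFM}. Since $\alpha$ may be less than $1$, we do not expand the nonlinearity, and we obtain $W^\pm$ as weak limits of solutions that leave a neighborhood of $W$.

The second step (Sections \ref{s:sub}--\ref{s:weights}) shows that a forward global, nonscattering threshold solution converges to the ground state. If $K(u_0)<K(W)$ we use concentration compactness. If $K(u_0)>K(W)$ we replace the localized variance by an infimum of affine functionals of $|u|^2$. The second time derivative of such an infimum is bounded above by the Virial expression for the minimizing weight, so that the weight never has to be differentiated in time. In the third regime the minimizer solves an optimal transport problem at each scale. The Monge--Amp\`ere equation then forces $d-1$ eigenvalues of its Hessian to be large wherever the mass concentrates, and a Moreau envelope caps these eigenvalues at $1$. This is enough because $d-1>4/\alpha$.

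The last step (Section \ref{s:uniq}) proves that the solutions converging to $W$ are $W$ and the time translates of $W^\pm$. We estimate differences in $L^2$, where the nonlinearity is Lipschitz for every $\alpha>0$.

Section \ref{s:pre} collects the known results that we use. The spectral lemmas are proved in the Appendix.

\section{Preliminaries}\label{s:pre}
We write $\langle f,g\rangle=\re\int f\bar g$, $2^*=\frac{2d}{d-2}$, $f_{[\theta,\lambda]}=e^{i\theta}\lambda^{-\frac{d-2}2}f(\cdot/\lambda)$, and
\[
\dd(f):=|K(f)^2-K(W)^2| .
\]
For a solution $u$ we write $\dd(t)=\dd(u(t))$ and $K(t)=K(u(t))$. The ball of center $x$ and radius $r$ is $B(x,r)$, and $B_r=B(0,r)$.

\subsection{Lorentz spaces and Strichartz estimates}
Let $X=L^{2^*,2}$ and $X'=L^{\frac{2d}{d+2},2}$, so that $\dot H^1\subset X$ and $X'\subset\dot H^{-1}$. H\"older's inequality in Lorentz spaces gives
\begin{equation}\label{holder}
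\|gh\|_{X'}\lesssim\|g\|_{L^{d/2,\infty}}\|h\|_X,\qquad \big\||x|^{-b}|f|^\alpha\big\|_{L^{d/2,\infty}}\lesssim\|f\|_{L^{2^*}}^\alpha .
\end{equation}
By the Strichartz estimates \cite{KT}, the Duhamel operator maps $L^2_tX'+L^1_tL^2$ into $L^\infty_tL^2\cap L^2_tX$.

\subsection{The Cauchy problem}
Let $S(J)=L^{2(\alpha+1)}(J;L^{p,2})$ with $p=\frac{2d(\alpha+1)}{d-2b}$. The next two statements come from \cite{AT,LiuZhang} and hold in the range (\ref{range}). They are recalled in \cite[Sections 2.2 and 6.1]{LYZ}, and an independent treatment is given in \cite{Park}.

\begin{theorem}\label{T:CP}
Each $u_0\in\dot H^1$ generates a unique maximal solution $u\in C((T_-,T_+);\dot H^1)$ with $\nabla u\in L^2_{\rm loc}X$. Its energy is conserved, and the following hold.\\
(a) If $\|u\|_{S(0,T_+)}<\infty$, then $T_+=\infty$ and $u$ scatters forward in time.\\
(b) For each $A$ there is $\eta>0$ such that, if $0\in J$, $K(u_0)\le A$ and $\|e^{it\Delta}u_0\|_{S(J)}\le\eta$, then $u$ exists on $J$ and $\|u\|_{S(J)}\le C(A)$.\\
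(c) If $u$ exists on a compact interval, then so does every solution with data close enough to $u_0$ in $\dot H^1$.
\end{theorem}

\begin{proposition}\label{P:profile}
Let $(f_n)$ be bounded in $\dot H^1$. Along a subsequence there are $J^*\in\{0,1,\dots,\infty\}$, profiles $\phi^j\ne0$, and decompositions
\[
f_n=\sum_{j=1}^J\phi_n^j+w_n^J,\qquad \phi_n^j=(\lambda_n^j)^{-\frac{d-2}2}[e^{it_n^j\Delta}\phi^j]\Big(\frac{x-x_n^j}{\lambda_n^j}\Big),\qquad \lim_{J\to J^*}\limsup_{n\to\infty}\|e^{it\Delta}w_n^J\|_{S(\R)}=0,
\]
along which $K^2$ and $E$ are asymptotically additive. For each $j$, either $t_n^j\equiv0$ or $t_n^j\to\pm\infty$, and either $x_n^j\equiv0$ or $|x_n^j|/\lambda_n^j\to\infty$. Suppose that every profile satisfies $|x_n^j|/\lambda_n^j\to\infty$, or else $\limsup_nE(\phi_n^j)<E(W)$ and $K(\phi^j)<K(W)$. Then for large $n$ the solutions with data $f_n$ are global and bounded in $S(\R)$.
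\end{proposition}

\subsection{Variational properties of $W$}
We have $P(W)=K(W)^2$ and $E(W)=\frac\alpha{2(\alpha+2)}K(W)^2$.

\begin{proposition}[\cite{Lieb,Lions}]\label{P:HS}
For $f\in\dot H^1$ one has $P(f)\le K(W)^{-\alpha}K(f)^{\alpha+2}$, with equality only for multiples of the rescalings of $W$. If $K(f_n)\to K(W)$ and $P(f_n)\to P(W)$, then $\inf_{\theta,\lambda}\|f_n-W_{[\theta,\lambda]}\|_{\dot H^1}\to0$.
\end{proposition}

This gives Theorem \ref{T2}(b). It also shows that the sign of $K(t)-K(W)$ is constant when $E(u)\le E(W)$, and that $\inf_t\dd(t)>0$ when $E(u)<E(W)$. We call $u$ subcritical if this sign is negative, and supercritical if it is positive. We shall also use
\begin{gather}
E(f)\ge E(W)K(f)^2/K(W)^2\qquad\text{if }K(f)\le K(W),\label{coerE}\\
4K(f)^2-4P(f)=-2\alpha\big(K(f)^2-K(W)^2\big)-4(\alpha+2)\big(E(W)-E(f)\big).\label{KP}
\end{gather}

\subsection{The linearized operator}
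Let $V=|x|^{-b}W^\alpha\in L^{d/2}$, $L_+=-\Delta-(\alpha+1)V$ and $L_-=-\Delta-V$. For $v=v_1+iv_2$ set
\[
\bV v=V\big((\alpha+1)v_1+iv_2\big),\qquad \bL v=-\Delta v-\bV v,\qquad Q(v)=\tfrac12\langle\bL v,v\rangle .
\]
Then $E(W+v)=E(W)+Q(v)+o(\|v\|_{\dot H^1}^2)$, and $W+v$ solves (\ref{nls}) if and only if
\begin{equation}\label{lin}
i\partial_tv=\bL v-\mathcal R(v),\qquad \mathcal R(v):=|x|^{-b}\big(|W+v|^\alpha(W+v)-W^{\alpha+1}\big)-\bV v .
\end{equation}
The differential of $z\mapsto|z|^\alpha z$ is H\"older continuous of order $\alpha$ if $\alpha\le1$, and is $C^1$ otherwise. Hence (\ref{holder}) gives, for $v,w$ in the unit ball of $\dot H^1$,
\begin{equation}\label{Rlip}
\|\mathcal R(v)-\mathcal R(w)\|_{X'}\lesssim\big(\|v\|_{\dot H^1}+\|w\|_{\dot H^1}\big)^{\min\{1,\alpha\}}\|v-w\|_X .
\end{equation}
Let $W_1=\frac{d-2}2W+x\cdot\nabla W$.

\begin{lemma}\label{L:Q}
We have $\ker\bL=\operatorname{span}\{iW,W_1\}$ and $\bL W=\alpha\Delta W$. Moreover $Q(v)\gtrsim\|v\|_{\dot H^1}^2$ on the $\dot H^1$-orthogonal complement of $\{W,iW,W_1\}$. In particular, $Q$ has Morse index one.
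\end{lemma}

\begin{lemma}\label{L:Y}
There exist $e_0>0$ and $\cY_+=\overline{\cY_-}\in\dot H^1\cap\dot H^{-1}$ such that $i\bL\cY_\pm=\pm e_0\cY_\pm$ and $Q(\re\cY_+)<0$.
\end{lemma}

\section{Modulation analysis}\label{s:mod}
Fix a real $Z\in C_c^\infty$ with $\langle Z,W\rangle\ne0$ and $\langle Z,W_1\rangle\neq0$.

\begin{lemma}\label{L:mod}
There exist $\delta_0>0$ and a real $\Xi\in C_c^\infty$ with the following property. If $u$ is a threshold solution, then at the times where $\dd(t)\le\delta_0$ we can write
\[
u(t)=(W+v(t))_{[\theta(t),\lambda(t)]},\qquad \int v(t)Z\,dx=0,
\]
with $\theta,\lambda$ of class $C^1$. The function $\beta(t):=\langle v(t),\Xi\rangle$ has the sign of $K(t)-K(W)$, and
\begin{equation}\label{mod}
\|v\|_{\dot H^1}\approx|\beta|\approx\dd,\qquad |\beta'|+|\theta'|+\Big|\frac{\lambda'}\lambda\Big|\lesssim\frac{\dd}{\lambda^2}.
\end{equation}
\end{lemma}

\begin{proof}
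By Proposition \ref{P:HS}, $u(t)$ is close to the orbit of $W$. We apply the implicit function theorem to the map $(\theta,\lambda)\mapsto\int(u_{[-\theta,1/\lambda]}-W)Z\in\mathbb C$. At $u=W$, $(\theta,\lambda)=(0,1)$, its partial derivatives are $-i\langle W,Z\rangle$ and $\langle W_1,Z\rangle$. The parameters are $C^1$ because $\partial_tu\in C_t\dot H^{-1}$.

Write $v=c_0W+c_1iW+c_2W_1+w$, with $w$ orthogonal to $W,iW,W_1$ in $\dot H^1$. The condition $\int vZ=0$ gives $|c_1|+|c_2|\lesssim|c_0|+\|w\|_{\dot H^1}$. The condition $E(W+v)=E(W)$ gives $c_0^2Q(W)+Q(w)=o(\|v\|_{\dot H^1}^2)$. By Lemma \ref{L:Q} we get $\|v\|_{\dot H^1}\approx|(v,W)_{\dot H^1}|$. Choose $\Xi$ so close to $-\Delta W$ in $\dot H^{-1}$ that $|\beta-(v,W)_{\dot H^1}|\le\frac12|(v,W)_{\dot H^1}|$. Since $K(u)^2-K(W)^2=2(v,W)_{\dot H^1}+\|v\|_{\dot H^1}^2$, the first part of (\ref{mod}) and the claim on the sign follow.

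Next, $v$ satisfies
\[
\partial_tv+i\theta'(W+v)-\frac{\lambda'}\lambda\Big(W_1+\frac{d-2}2v+x\cdot\nabla v\Big)=-\frac i{\lambda^2}\big(\bL v-\mathcal R(v)\big),
\]
and the right side is $O(\lambda^{-2}\dd)$ in $\dot H^{-1}$. Testing against $Z$ bounds $\theta'$ and $\lambda'/\lambda$. Testing against $\Xi$ then bounds $\beta'$.
\end{proof}

We shall decrease $\delta_0$ finitely many times, depending only on $d$ and $b$. This does not increase the constants in estimates restricted to $\dd\le\delta_0$.

\section{Virial and local mass estimates}\label{s:vir}
\subsection{The Virial identity}
Let $\varphi\in C^3_c(\R^d)$ equal $|x|^2/2$ near the origin. The standard Virial computation gives $\frac d{dt}\int\varphi|u|^2=\cM_\varphi(u)$ and $\frac d{dt}\cM_\varphi(u)=\cG_\varphi(u)$, where $\cM_\varphi(f)=2\im\int\bar f\,\nabla f\cdot\nabla\varphi$ and
\begin{equation}\label{G}
\begin{split}
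\cG_\varphi(f)&=4\re\int D^2\varphi(\nabla f,\nabla\bar f)+\int\nabla\Delta\varphi\cdot\nabla|f|^2-\frac{2\alpha}{\alpha+2}\int q_\varphi\,|x|^{-b}|f|^{\alpha+2},\\
q_\varphi&:=\Delta\varphi+\frac{2b}\alpha\frac{x\cdot\nabla\varphi}{|x|^2}.
\end{split}
\end{equation}
Where $\varphi=|x|^2/2$, we have $q_\varphi=d+\frac{2b}\alpha=2+\frac4\alpha$. By mollification, the identities remain valid if we add to $\varphi$ terms $g(x)h(x_i)$ with $g\in C_c^\infty(\R^d\setminus\{0\})$ and $h\in H^3(\R)$. Indeed, on a cube, $\|h'''(x_i)f\|_{L^2}\lesssim\|h'''\|_{L^2(\R)}\|f\|_{H^1}$.

For $0<\ve\le1$ choose a smooth $\omega_\ve:\R^d\to[0,1]$ that vanishes on $B_{10d}$, equals $1$ for large $|x|$, and satisfies $|x|^k|\nabla^k\omega_\ve|\le\ve$ for $k=1,2,3$. A slowly varying function of $\log|x|$ will do. Set
\[
\varphi^\ve=(1-\omega_\ve^2)\frac{|x|^2}2,\qquad e(f)=|\nabla f|^2+\frac{|f|^2}{|x|^2}+\frac{|f|^{\alpha+2}}{|x|^b}.
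\]

\begin{lemma}\label{L:vir}
Uniformly in $\ve$, we have $\cG_{\varphi^\ve}(f)=4K(f)^2-4P(f)+A(f)$ with $|A(f)|\lesssim\int_{|x|\ge1}e(f)$. There is $\lambda_0\in(0,1)$ such that a threshold solution satisfies $|A(u(t))|\le\alpha\dd(t)$ whenever $\dd(t)\le\delta_0$ and $\lambda(t)\le\lambda_0$.
\end{lemma}

\begin{proof}
The first claim follows from $|\nabla^k\varphi^\ve|\lesssim|x|^{2-k}$. Since $W$ is stationary, $A(W_{[\theta,\lambda]})=0$. We expand $A(u)$ around this function and use $\int_{|x|\ge1}e(W_{[\theta,\lambda]})\lesssim\lambda$ together with (\ref{mod}). This gives $|A(u)|\lesssim(\lambda^{1/2}+\dd)\dd$.
\end{proof}

\subsection{The local mass}
Let $\cC=(-1,1)^d$ and $\cC_z=z+\cC$ for $z\in\mathbb Z^d$. Fix $0\le\xi\in C_c^\infty(\cC)$ such that the translates $\xi_z=\xi(\cdot-z)$ satisfy $\sum_z\xi_z^2=1$. Define the norms
\[
\nu_1(f)=\Big(\sum_z\|\xi_zf\|_{L^2}^{2^*}\Big)^{1/2^*},\qquad \nu_R(f)=\nu_1(f_{[0,1/R]}).
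\]
By H\"older's inequality,
\begin{equation}\label{nu}
\nu_R(f)\lesssim\|f\|_{L^{2^*}},\qquad \|f\|_{L^2(B_\rho)}\lesssim\rho\,\nu_R(f)\quad\text{for }\rho\ge R .
\end{equation}
Also $\nu_R(f)\lesssim R^{-1}\|f\|_{L^2}$. By density, $\nu_R(f)\to0$ as $R\to\infty$, uniformly on compact subsets of $\dot H^1$. The map $(R,f)\mapsto\nu_R(f)$ is continuous.

\begin{lemma}\label{L:flux}
Every solution satisfies
\begin{equation}\label{flux1}
|\nu_R(u(t_2))-\nu_R(u(t_1))|\le C_1R^{-2}\int_{t_1}^{t_2}K(t)\,dt .
\end{equation}
Threshold solutions also satisfy
\begin{equation}\label{flux2}
|\nu_R(u(t_2))^2-\nu_R(u(t_1))^2|\lesssim R^{-2}\int_{t_1}^{t_2}\dd(t)\,dt,\qquad |\cM_{\varphi^\ve}(u(t))|\le C_\ve\dd(t).
\end{equation}
Finally, there is $\kappa_0>0$ such that, for a threshold solution,
\begin{equation}\label{scale}
\dd(t)\le\delta_0\ \text{ and }\ \nu_R(u(t))\le\kappa_0\quad\Longrightarrow\quad\lambda(t)\le C\nu_R(u(t))R\le\lambda_0R .
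\end{equation}
\end{lemma}

\begin{proof}
We may take $R=1$. For a real, compactly supported Lipschitz function $g$,
\begin{equation}\label{mass}
\frac d{dt}\|gu\|_{L^2}^2=4\int g\nabla g\cdot\im(\bar u\nabla u),\qquad\text{so that}\qquad\Big|\frac d{dt}\|gu\|_{L^2}\Big|\le2\|\nabla g\cdot\nabla u\|_{L^2}.
\end{equation}
Taking $g=\xi_z$ and using $\ell^2\subset\ell^{2^*}$ gives (\ref{flux1}).

For (\ref{flux2}) it suffices to show that the sequence $\|\im(\bar u\nabla u)\|_{L^1(\cC_z)}$ has $\ell^{2^*/2}$ norm $O(\dd)$. The corresponding norm of $|f||\nabla g|$ is $O(K(f)K(g))$. If $\dd>\delta_0$, we conclude from $K^2\lesssim\dd$. If $\dd\le\delta_0$, we use (\ref{mod}) and the fact that $\im(\bar u\nabla u)$ vanishes for $u=W_{[\theta,\lambda]}$.

If $\dd\le\delta_0$, then $\|u\|_{L^2(B_\lambda)}\gtrsim\lambda$. Thus (\ref{nu}) gives $\lambda\lesssim\nu_1(u)\max\{1,\lambda\}$, which proves (\ref{scale}).
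\end{proof}

\subsection{Trapping and no return}
\begin{lemma}\label{L:trap}
Let $u$ be a threshold solution.\\
(a) If $\dd\le\delta_0$ on $[t_1,t_2]$, then $\lambda\approx\lambda(t_1)$ there, and $\int_{t_1}^{t_2}\dd\lesssim\lambda(t_1)^2(\dd(t_1)+\dd(t_2))$.\\
(b) If $\dd\le\delta_0$ on $[t_0,T_+)$, then $T_+=\infty$, and there are $\theta_\infty$ and $\lambda_\infty>0$ such that
\[
\|u(t)-W_{[\theta_\infty,\lambda_\infty]}\|_{\dot H^1}\lesssim e^{-c(t-t_0)/\lambda_\infty^2},\qquad t\ge t_0,
\]
where $c=c(d,b)>0$.\\
(c) If $\dd\le\delta_0$ on $(T_-,T_+)$, then $\dd\equiv0$.
\end{lemma}

\begin{proof}
(a) Rescale so that $\max_{[t_1,t_2]}\lambda=\lambda_0$. By (\ref{KP}) and Lemma \ref{L:vir}, $\cG_{\varphi^1}(u)$ has constant sign and modulus at least $\alpha\dd$. Hence $\int\dd\lesssim\dd(t_1)+\dd(t_2)\le2\delta_0$ by (\ref{flux2}). Since $|(\lambda^2)'|\lesssim\dd$, the function $\lambda^2$ oscillates by at most $\lambda_0^2/2$ if $\delta_0$ is small.

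(b) Rescale so that $\lambda(t_0)=1$. Then $\lambda\approx1$, and Theorem \ref{T:CP}(c), applied to $W$, shows that $T_+=\infty$. By (a), $\dd$ is integrable, so it tends to zero along a sequence. Using (a) again, we get $\int_t^\infty\dd\lesssim\dd(t)$, so this integral decays exponentially. By (\ref{mod}), $\theta$, $\lambda$ and $\beta$ converge at the same rate, and the limit of $\beta$ is zero.

(c) By (b) and time reversal, $u$ is global and $\dd\to0$ at $\pm\infty$. Now apply (a).
\end{proof}

We say that a threshold solution has the \emph{Virial property} on an interval $J$ if there are $\kappa,C>0$ such that, for all $R>0$ and all $t_1<t_2$ in $J$ with $\dd(t_1),\dd(t_2)\le\delta_0$,
\begin{equation}\label{VP}
\max_{[t_1,t_2]}\nu_R(u(t))\le\kappa\quad\Longrightarrow\quad\int_{t_1}^{t_2}\dd(t)\,dt\le CR^2\big(\dd(t_1)+\dd(t_2)\big).
\end{equation}

\begin{lemma}[No return]\label{L:noreturn}
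If $u$ has the Virial property on $J$, then there is $\eta>0$ such that $\dd\le\delta_0$ on every $[t_1,t_2]\subset J$ with $\dd(t_1),\dd(t_2)\le\eta$.
\end{lemma}

\begin{proof}
We may assume $\kappa\le\kappa_0$. By (\ref{scale}), $\nu_R(u(t_1))>\kappa$ for $R=\lambda(t_1)$. So there is $R>\lambda(t_1)$ with $\max_{[t_1,t_2]}\nu_R(u)=\kappa$. By (\ref{VP}) and (\ref{flux2}), $\nu_R(u(t_1))^2\ge\kappa^2-C\eta$. For small $\eta$ it follows that $\nu_{R/\lambda(t_1)}(W)\ge\kappa/2$, and hence $R\le C_\kappa\lambda(t_1)$. Therefore $\int_{t_1}^{t_2}\dd\lesssim\eta\lambda(t_1)^2$.

Suppose that $\dd$ reaches the value $\delta_0$, for the first time at $t_*\in(t_1,t_2)$. By Lemma \ref{L:trap}(a) and (\ref{mod}),
\[
\delta_0\lesssim|\beta(t_*)|\lesssim|\beta(t_1)|+\lambda(t_1)^{-2}\int_{t_1}^{t_*}\dd\lesssim\eta .
\]
This is false for small $\eta$.
\end{proof}

\section{Existence of the special threshold solutions $W^\pm$}\label{s:exist}
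\begin{proposition}\label{P:exist}
There exist a radial supercritical threshold solution $W^+$ and a radial subcritical threshold solution $W^-$, both defined on $[0,\infty)$, that converge exponentially to $W$ in $\dot H^1$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Take radial $g_n\to W$ with $K(g_n)=K(W)$ that are not optimizers in Proposition \ref{P:HS}. Then $E(g_n)>E(W)$, and $E(c_n^\pm g_n)=E(W)$ for some $c_n^-<1<c_n^+$ that tend to $1$. Fix one of the two signs, and fix $0<\delta_1\ll\delta_0$. By Lemma \ref{L:trap}(c), the solution with data $c_n^\pm g_n$ reaches $\dd=\delta_1$ in some time direction. Using the symmetries, we obtain radial threshold solutions $u_n$ on $[0,T_n]$, of the chosen type, with
\[
\dd_n(0)=\delta_1,\qquad \dd_n\le\delta_1,\qquad \dd_n(T_n)\to0,\qquad \theta_n(0)=0,\qquad\lambda_n(0)=1 .
\]
By Lemma \ref{L:trap}(a), $\lambda_n\approx1$ and $\int_t^{T_n}|\beta_n|\lesssim|\beta_n(t)|+o(1)$. Since $|\beta_n'|\lesssim|\beta_n|$, we have $T_n\to\infty$.

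\textbf{Step 2.} The derivatives $\partial_tu_n$ are bounded in $\dot H^{-1}$. After extraction, $u_n(t)\rightharpoonup\tilde u(t)$ in $\dot H^1$ for every $t\ge0$, and $(\theta_n,\lambda_n,\beta_n)\to(\theta,\lambda,\beta)$ locally uniformly. By Rellich's theorem, $\tilde u$ solves (\ref{nls}) in the sense of distributions. Moreover $\tilde u=(W+v)_{[\theta,\lambda]}$, where $\int vZ=0$, $\beta=\langle v,\Xi\rangle$ and
\[
\|v\|_{\dot H^1}+|\beta'|+|\theta'|+|\lambda'|\lesssim|\beta|\lesssim\delta_1,\qquad \int_t^\infty|\beta|\lesssim|\beta(t)|,\qquad\lambda\approx1 .
\]
As in Lemma \ref{L:trap}(b), $\tilde u(t)$ converges exponentially in $\dot H^1$ to some $W_{[\theta_\infty,\lambda_\infty]}$.

\textbf{Step 3.} Let $u$ be the solution of Theorem \ref{T:CP} with data $\tilde u(0)$, and let $h=u-\tilde u$. On a compact part of the forward lifespan of $u$, the function $h$ is bounded in $\dot H^1\cap\dot H^{-1}$, and $h(0)=0$. Also
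\[
|i\partial_th+\Delta h|\lesssim|x|^{-b}(|u|^\alpha+|\tilde u|^\alpha)|h| .
\]
Both $u(t)$ and $\tilde u(t)$ stay within $O(\delta_1)$, in $\dot H^1$, of a finite subset of $C_c^\infty(\R^d\setminus\{0\})$. By (\ref{holder}), the coefficient of $|h|$ is therefore at most a constant plus a function of norm $O(\delta_1^\alpha)$ in $L^\infty_tL^{d/2,\infty}$. The Strichartz estimates on short intervals give $h=0$.

Thus $u$ stays close to the orbit of $W$ with $\lambda\approx1$, so it is forward global, and $u=\tilde u$. Letting $t\to\infty$ gives $E(u)=E(W)$. Since $\beta(0)=\lim\beta_n(0)\ne0$, Lemma \ref{L:mod} shows that $u$ has the chosen type. A phase rotation and a scaling complete the proof.
\end{proof}

\section{Convergence to $W$ in the subcritical case}\label{s:sub}
\begin{proposition}\label{P:sub}
Let $u$ be a subcritical threshold solution with $\|u\|_{S(0,T_+)}=\infty$. Then $T_+=\infty$, and $u(t)$ converges exponentially to some $W_{[\theta,\lambda]}$ as $t\to\infty$. Moreover $\|u\|_{S(T_-,0)}<\infty$.
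\end{proposition}

\begin{proof}
Let $J=(T_-,T_+)$ if $\|u\|_{S(T_-,0)}=\infty$, and let $J=[0,T_+)$ otherwise.

\textbf{Step 1: compactness.} We show, as in \cite[Proposition 6.1]{LYZ}, that for any $t_n\in J$ a subsequence of $u(t_n)_{[0,1/\lambda_n]}$ converges in $\dot H^1$, for suitable $\lambda_n$. The limit is nonzero, as it has energy $E(W)$. By continuity and time reversal we may assume $t_n\to T_+$. Then $\|u\|_{S(t_n,T_+)}=\infty$ and $\|u\|_{S(0,t_n)}\to\infty$.

Apply Proposition \ref{P:profile} to $u(t_n)$. Unless there is exactly one profile and $w_n^1\to0$ in $\dot H^1$, decoupling and (\ref{coerE}) show that all profiles lie strictly below the threshold. This would bound $\|u\|_{S(\R)}$. So there is one profile and $w_n^1\to0$, and for the same reason $x_n^1\equiv0$. If $t_n^1\to\pm\infty$, then Theorem \ref{T:CP}(b) would bound the norm of $u$ on one side of $t_n$. Hence $t_n^1\equiv0$, which proves the claim.

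By (\ref{nu}), if $f\ne0$ and $\nu_{R_n}(f)\to0$, then $R_n\to\infty$. Arguing by contradiction, we deduce that for every $\eta>0$ there is $\kappa\in(0,\kappa_0]$ such that
\begin{equation}\label{tail}
t\in J,\quad\nu_R(u(t))\le\kappa\quad\Longrightarrow\quad\int_{|x|\ge\eta R}e(u(t))\,dx\le\eta .
\end{equation}

\textbf{Step 2: $T_+=\infty$.} Suppose that $t_n\to T_+<\infty$. Then $\lambda_n\to0$ in Step 1, since otherwise Theorem \ref{T:CP}(c) would extend $u$. Thus $\nu_R(u(t_n))\to0$ for each $R$. By (\ref{nu}) and (\ref{flux1}), $\|u_0\|_{L^2(B_R)}\lesssim R\nu_R(u_0)\lesssim T_+/R$ for all $R$. Hence $u_0=0$, which is absurd.

\textbf{Step 3: the Virial argument.} Let $\varphi_R=R^2\varphi^1(\cdot/R)$, and take $\eta\ll\delta_0$ in (\ref{tail}). By (\ref{KP}), (\ref{scale}) and Lemma \ref{L:vir}, we have $\cG_{\varphi_R}(u(t))\ge\alpha\dd(t)$ whenever $t\in J$ and $\nu_R(u(t))\le\kappa$. With (\ref{flux2}), this shows that $u$ has the Virial property on $J$.

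Next, $\liminf_{t\to\infty}\dd(t)=0$. If not, then $\dd\ge\delta_1>0$ on $[0,\infty)$. Take $\eta\ll\delta_1$ in (\ref{tail}), and for large $T$ let $R^2=2C_1K(W)T/\kappa$. By (\ref{flux1}), $\nu_R(u)\le\kappa$ on $[0,T]$, so $\cG_{\varphi_R}(u)\ge\alpha\delta_1$ there. On the other hand, (\ref{nu}) and (\ref{tail}) give
\[
|\cM_{\varphi_R}(u)|\lesssim\|u\|_{L^2(B_{CR})}\,\big\||x|\nabla u\big\|_{L^2(B_{CR})}\lesssim\kappa R\cdot\sqrt\eta R\lesssim\sqrt\eta\,T .
\]
Hence $\delta_1\lesssim\sqrt\eta$, which is false for small $\eta$.

\textbf{Step 4.} By Lemma \ref{L:noreturn}, $\dd(t)\le\delta_0$ for large $t$, and Lemma \ref{L:trap}(b) gives the convergence. If $J=(T_-,T_+)$, the same steps apply backward in time, and Lemma \ref{L:noreturn} gives $\dd\le\delta_0$ on $\R$. This contradicts Lemma \ref{L:trap}(c).
\end{proof}

\section{Convergence to $W$ in the supercritical case}\label{s:super}
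\subsection{The adapted Virial functional}
The following proposition is the heart of the paper. It does not involve the equation, and it is proved in Section \ref{s:weights}. For $r>0$ let
\[
D_r(v)=\Big\{x:\int_{B(x,r)}|v|^2\ge r^2\Big\}.
\]

\begin{proposition}\label{P:weights}
Let $d\ge3$ and $0<\alpha<\frac4{d-2}$. There is $q_*\in(\frac4\alpha,\frac4\alpha+1]$ with the following property. For each $\ve\in(0,1)$ there exist $\kappa_\ve,C_\ve>0$, radii $r_j\in(0,1]$, and numbers $\ve_j\ge0$ with $\sum\ve_j\le\ve$, such that to every $v\in H^1_0(\cC)$ with $\|v\|_{L^2}\le\kappa_\ve$ one can associate a number $\cU(v)\le0$ and a real function $\phi_v$ satisfying:
\begin{enumerate}
\item[(i)] $\cU(\tilde v)\le\cU(v)+\int\phi_v(|\tilde v|^2-|v|^2)$ for all such $v,\tilde v$;
\item[(ii)] $|\phi_v|+|\nabla\phi_v|\le\ve$ and $-\ve I\le D^2\phi_v\le I$;
\item[(iii)] $\|v\,\nabla\Delta\phi_v\|_{L^2}\le\ve\|\nabla v\|_{L^2}$;
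\item[(iv)] $\int(q_*-\Delta\phi_v)_+|v|^{\alpha+2}\le\ve\|\nabla v\|_{L^2}^2$;
\item[(v)] $\cU(v)=0$ and $\phi_v=0$ if $\|\nabla v\|_{L^2}\le1$;
\item[(vi)] $-\cU(v)\le C_\ve\|v\|_{L^2}^6+\sum_j\ve_jr_j^2\int_{D_{r_j}(v)}|v|^2$.
\end{enumerate}
The function $\phi_v$ is smooth, or is a sum $\sum_i\phi^i(x_i)$ with $\phi^i\in H^3(\R)$.
\end{proposition}

Let $\zeta_z=\omega_\ve\xi_z$, so that $\sum_z\zeta_z^2=\omega_\ve^2$. For a solution with $\nu_1(u(t))\le\kappa\le\kappa_\ve$, set $v_z=\zeta_zu$ and
\begin{equation}\label{defV}
\cV(t)=\int\varphi^\ve|u(t)|^2dx+\sum_z\cU(v_z(t)),
\end{equation}
where $\cU$ is translated to the cube $\cC_z$. We have $\|\nabla v_z\|_{L^2}\le\|\nabla u\|_{L^2(\cC_z)}+C\kappa$. By (v), only finitely many $z$ contribute on a compact time interval. By (i) and (ii), $\cV$ is continuous.

Suppose that $u$ is a threshold solution, $\dd(t)\le\delta_0$ and $\kappa$ is small. Then (\ref{mod}) and (\ref{scale}) give $\|\nabla v_z(t)\|_{L^2}\le\frac12$ for all $z$. Hence
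\begin{equation}\label{quiet}
\cV=\int\varphi^\ve|u|^2dx\quad\text{near every time at which }\dd(t)\le\delta_0 .
\end{equation}

\begin{proposition}\label{P:concave}
There is $c_0=c_0(d,b)>0$ with the following property. Let $\delta_1>0$, let $\ve$ be small depending on $\delta_1$, and let $\kappa\le\min\{\ve,\kappa_\ve,\kappa_0\}$. Let $u$ be a supercritical solution on $[t_1,t_2]$ with $E(u)\le E(W)$ and $\nu_1(u(t))\le\kappa$. Assume that $\dd\ge\delta_1$ on $[t_1,t_2]$, or that $E(u)=E(W)$ and $\delta_1=\delta_0$. Then
\[
t\longmapsto\cV(t)+c_0\int_{t_1}^t(t-t')\dd(t')\,dt'\quad\text{is concave on }[t_1,t_2].
\]
\end{proposition}

\begin{proof}
Fix $t_0\in(t_1,t_2)$, and put
\[
\phi_z=\phi_{v_z(t_0)},\qquad\varphi=\varphi^\ve+\sum_z\zeta_z^2\phi_z .
\]
By (i), $\cV(t)\le\int\varphi|u(t)|^2+{\rm const}$, with equality at $t_0$. A continuous function is concave if at every interior point it is touched from above by a $C^2$ function with nonpositive second derivative there. So it suffices to prove that
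\begin{equation}\label{goal}
\cG_\varphi(u(t_0))\le-c_0\dd(t_0).
\end{equation}
In the threshold case with $\dd(t_0)\le\delta_0$, we have $\varphi=\varphi^\ve$, and (\ref{goal}) follows from (\ref{KP}), (\ref{scale}) and Lemma \ref{L:vir}. Assume then that $\dd(t_0)\ge\delta_1$. We drop $t_0$ from the notation, we write $dP=|x|^{-b}|u|^{\alpha+2}dx$, and we let $o(1)$ denote quantities that tend to $0$ with $\ve$, uniformly in $u$. By (\ref{KP}), $K(W)^2\le K^2\le P$.

\textbf{Step 1: the quadratic terms.} By (ii) and the choice of $\omega_\ve$,
\begin{equation}\label{hess}
D^2\varphi\le(1+C\ve)I,\qquad q_\varphi=(1-\omega_\ve^2)\Big(2+\frac4\alpha\Big)+\sum_z\zeta_z^2\Delta\phi_z+O(\ve).
\end{equation}
Moreover $|\nabla\Delta\varphi^\ve|\lesssim\ve/|x|$ and $|\nabla\Delta(\zeta_z^2\phi_z)|\le\zeta_z^2|\nabla\Delta\phi_z|+C1_{\cC_z}$. If $\phi_z\neq0$, then (v) gives $1\le\|\nabla v_z\|_{L^2}\le2\|\nabla u\|_{L^2(\cC_z)}$. So Hardy's inequality and (iii) yield
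\[
\Big|\int\nabla\Delta\varphi\cdot\nabla|u|^2\Big|\lesssim\ve K^2+\sum_{\phi_z\ne0}\big(\ve\|\nabla v_z\|_{L^2}+\kappa\big)\|\nabla u\|_{L^2(\cC_z)}\lesssim\ve K^2 .
\]
Therefore
\begin{equation}\label{step1}
\cG_\varphi(u)\le(4+C\ve)K^2-\frac{2\alpha}{\alpha+2}\int q_\varphi\,dP .
\end{equation}

\textbf{Step 2: the exterior potential energy.} Let $m_z=\|u\|_{L^2(\cC_z)}^2$. We say that $z$ is of type I if $\|\nabla u\|_{L^2(\cC_z)}^2\ge m_z$, and of type II otherwise. The inequalities of Sobolev, H\"older and Hardy give
\begin{equation}\label{typeII}
\sum_{\rm II}\int_{\cC_z\setminus B_1}dP\lesssim\sum_z\langle z\rangle^{-b}m_z^{1+\frac\alpha2}\le\Big(\sum_z\frac{m_z}{\langle z\rangle^2}\Big)^{\frac b2}\Big(\sum_zm_z^{\frac d{d-2}}\Big)^{1-\frac b2}\lesssim K^b\kappa^{2^*(1-\frac b2)}=o(1)K^2 .
\end{equation}
If $z$ is of type I, then $\|\nabla v_z\|_{L^2}\lesssim\|\nabla u\|_{L^2(\cC_z)}$. We use $\zeta_z^2\le\tau^2+\tau^{-\alpha}\zeta_z^{\alpha+2}$ with $\tau=\ve^{1/(\alpha+2)}$. By (iv),
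\[
\int\zeta_z^2(q_*-\Delta\phi_z)_+dP\lesssim\tau^2\int_{\cC_z}dP+\tau^{-\alpha}\ve\|\nabla u\|_{L^2(\cC_z)}^2 .
\]
Summing over $z$, and using (\ref{hess}) and (\ref{typeII}), we find $\int q_\varphi\,dP\ge(q_*-o(1))P$. Since $4K^2-\frac8{\alpha+2}P=8E(u)$, the estimate (\ref{step1}) becomes
\begin{equation}\label{big}
\cG_\varphi(u)\le8E(u)-\Big(\frac{2\alpha}{\alpha+2}\Big(q_*-\frac4\alpha\Big)-o(1)\Big)P .
\end{equation}
This proves (\ref{goal}) when $K\ge K_0$, for a constant $K_0=K_0(d,b)$.

\textbf{Step 3: bounded kinetic energy.} Let $K\le K_0$. Since $\alpha<\frac4{d-2}$, the Gagliardo--Nirenberg inequality on a cube of type I gives $\int_{\cC_z}|u|^{\alpha+2}\lesssim\kappa^c\|\nabla u\|_{L^2(\cC_z)}^2$ for some $c>0$. Together with (\ref{typeII}), this shows that $\int_{|x|\ge1}dP=o(1)$. The function $q_\varphi$ is bounded and equals $2+\frac4\alpha$ on $B_1$. So (\ref{step1}) and (\ref{KP}) give
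\[
\cG_\varphi(u)\le4K^2-4P+o(1)\le-2\alpha\dd+o(1)\le-\alpha\dd .\qedhere
\]
\end{proof}

Since the mass may be infinite, a lower bound for $\cV$ needs an argument.

\begin{lemma}\label{L:lower}
There is $c_1=c_1(d)>0$ such that, if $\nu_1(u(T))\le\kappa\le\kappa_\ve$ and $\|u_0\|_{L^{2^*}(|x|\ge1)}\le c_1$, then
\[
\cV(T)\ge-C_\ve\kappa^6-C\ve N(T)^2,\qquad\text{where }N(T):=\int_0^TK(t)\,dt .
\]
\end{lemma}

\begin{proof}
We have $\varphi^\ve\ge0$, $\sum_z|v_z|^2\le|u|^2$, and $\sum_z\|v_z\|_{L^2}^6\le\kappa^6$ because $2^*\le6$. By (vi), it suffices to prove that
\[
r^2\int_D|u(T)|^2\lesssim N(T)^2\qquad\text{for }r\le1\text{ and }D=D_r(u(T))\setminus B_{10d}.
\]
Let $\{x_k\}$ be a maximal $r$-separated subset of $D$. Let $0\le g_k\le1$ equal $1$ on $B(x_k,r)$, vanish outside $B(x_k,2r)$, and satisfy $|\nabla g_k|\le1/r$. Then $\|g_ku(T)\|_{L^2}\ge r$, whereas $\|g_ku_0\|_{L^2}\le Cc_1r\le r/2$. By (\ref{mass}),
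\[
\|g_ku(T)\|_{L^2}\le\frac4r\int_0^T\|\nabla u(t)\|_{L^2(B(x_k,2r))}\,dt .
\]
The balls $B(x_k,r)$ cover $D$, and their doubles have bounded overlap. We conclude by Minkowski's inequality in $\ell^2$.
\end{proof}

\subsection{Forward global solutions}
\begin{proposition}\label{P:liminf}
If $u$ is supercritical, $E(u)\le E(W)$ and $T_+=\infty$, then $\liminf_{t\to\infty}\dd(t)=0$.
\end{proposition}

\begin{proof}
Otherwise $\dd\ge\delta_1>0$ on $[0,\infty)$, and so $\dd\approx K^2$. We first show that
\begin{equation}\label{YN}
Y(T):=\int_0^T(T-t)K(t)^2dt=o\big(N(T)^2\big)\qquad\text{as }T\to\infty .
\end{equation}
Take $\ve$ and $\kappa$ as in Proposition \ref{P:concave}, with $C_\ve\kappa^4\le\ve$. For large $T$ let $R^2=2C_1N(T)/\kappa$, and note that $R\to\infty$ with $T$. Consider the rescaled solution $U(t)=u(R^2t)_{[0,1/R]}$ on $[0,T']$, where $T'=T/R^2$. It satisfies
\[
\int_0^{T'}K(U(t))\,dt=\frac\kappa{2C_1},\qquad T'\lesssim\kappa .
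\]
As $T\to\infty$, both $\nu_1(U(0))$ and $\int_{|x|\ge1}e(U(0))$ tend to $0$. By (\ref{flux1}), $\nu_1(U)\le\kappa$ on $[0,T']$ for large $T$.

Let $\cV$ be the functional (\ref{defV}) associated with $U$. By (v), it equals $\int\varphi^\ve|U|^2$ near $t=0$. Hence (\ref{nu}) shows that $\cV(0)$ and $\cV'(0)$ tend to $0$ as $T\to\infty$. Proposition \ref{P:concave} and Lemma \ref{L:lower} now give
\[
c_0\int_0^{T'}(T'-t)\,\dd(U(t))\,dt\le\cV(0)+T'\cV'(0)-\cV(T')\le o(1)+C\ve\kappa^2 .
\]
The ratio $Y/N^2$ is invariant under scaling. Therefore $\limsup_{T\to\infty}Y(T)/N(T)^2\lesssim\ve$, with a constant independent of $\ve$. This proves (\ref{YN}).

Define $T_n$ by $N(T_n)=2^n$, and let $h_n=T_n-T_{n-1}$. By the Cauchy--Schwarz inequality,
\[
Y(T_{n+1})\ge h_{n+1}\int_{T_{n-1}}^{T_n}K^2dt\ge\frac{h_{n+1}}{h_n}\,4^{n-1}.
\]
So (\ref{YN}) gives $h_{n+1}/h_n\to0$, and the sequence $T_n$ is bounded. This is impossible, since $N$ is finite at every finite time.
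\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Here $\inf_t\dd(t)>0$. Proposition \ref{P:liminf} gives $T_+<\infty$, and time reversal gives $T_->-\infty$.
\end{proof}

\begin{proposition}\label{P:super}
Let $u$ be a supercritical threshold solution with $T_+=\infty$. Then $u(t)$ converges exponentially to some $W_{[\theta,\lambda]}$ as $t\to\infty$. Moreover $T_->-\infty$.
\end{proposition}

\begin{proof}
Fix $\ve$ and $\kappa$ as in Proposition \ref{P:concave}, with $\delta_1=\delta_0$. Suppose that $\nu_1(u)\le\kappa$ on $[t_1,t_2]$ and that $\dd(t_1),\dd(t_2)\le\delta_0$. We compare the slopes of the concave function at the two endpoints. By (\ref{quiet}) and (\ref{flux2}),
\[
c_0\int_{t_1}^{t_2}\dd\le\cM_{\varphi^\ve}(u(t_1))-\cM_{\varphi^\ve}(u(t_2))\le C_\ve\big(\dd(t_1)+\dd(t_2)\big).
\]
By scaling, $u$ has the Virial property on its whole lifespan. Proposition \ref{P:liminf} and Lemma \ref{L:noreturn} show that $\dd(t)\le\delta_0$ for large $t$, and Lemma \ref{L:trap}(b) gives the convergence. If $T_-=-\infty$, then also $\liminf_{t\to-\infty}\dd(t)=0$, so that $\dd\le\delta_0$ on $\R$. This contradicts Lemma \ref{L:trap}(c).
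\end{proof}

\begin{remark}\label{R:hom}
The same weights apply to $i\partial_tu+\Delta u+|u|^\alpha u=0$ with $d\ge3$ and $\frac4d<\alpha<\frac4{d-2}$. They show that every $H^1$ solution of negative energy blows up in finite time. Indeed, rescale so that $\|u\|_{L^2}\le\kappa$ and $E(u)\le-1$, and use (\ref{defV}) with $\omega_\ve\equiv1$. Then $\max\{1,K^2\}\le P$, and the left side of (\ref{typeII}) is $O(\kappa^{\alpha+2})$. Steps 1 and 2 above give (\ref{big}), so $\cV(t)+4t^2$ is concave. But (i) with $\tilde v=0$, together with (ii), gives $\cV\ge-\ve\kappa^2$. For $\alpha\le\frac4{d-1}$ see \cite{Yang,Half}.
\end{remark}

\section{Construction of the adapted weights}\label{s:weights}
We now prove Proposition \ref{P:weights}. It is enough to do so for small $\ve$, and with $C\ve^c$ in place of $\ve$ in the conclusions. Recall that $s=d-\frac4\alpha<2$.

If $s\le0$, we take $\cU=0$, $\phi_v=0$ and $q_*=\frac4\alpha+1$. Then (iv) follows from the inequality $\int|v|^{\alpha+2}\lesssim\|v\|_{L^2}^\alpha\|\nabla v\|_{L^2}^2$ on $H^1_0(\cC)$.

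\subsection{The case $0<s\le1$}\label{s:1d}
Here $q_*=d$. As explained in the introduction, the idea of this subsection is that of \cite{Yang,Half}. Let $f\ge0$ be a compactly supported function on $\R$ with $\sqrt f\in H^1(\R)$, and let $|f|=\int f$.

For $\Lambda>0$ take $h_\Lambda$ with $h_\Lambda''=\Lambda-f$, and let $w_\Lambda\ge0$ be $h_\Lambda$ minus its convex envelope. If $G_{I}$ is the Dirichlet Green function of $-\partial_x^2$ on an open interval $I$, then
\begin{equation}\label{w}
w_\Lambda(x)=\sup_{I\ni x}\int_IG_I(x,y)(f(y)-\Lambda)\,dy .
\end{equation}
For $x\in\Omega_\Lambda:=\{w_\Lambda>0\}$, the supremum is attained at the component of $\Omega_\Lambda$ that contains $x$. By (\ref{w}), $\Omega_\Lambda=\{f^*>\Lambda\}$, where
\[
f^*=\sup_kk*f\ \ge f
\]
and $k$ runs over the tent-shaped probability densities with apex at $0$. The convex envelope is $C^{1,1}$, so $w_\Lambda''=(\Lambda-f)1_{\Omega_\Lambda}$. Each component $I$ of $\Omega_\Lambda$ therefore satisfies $\int_If=\Lambda|I|$, and $|\Omega_\Lambda|\le|f|/\Lambda$. Let $\tau_\Lambda$ solve $-\tau_\Lambda''=1$ on each component and vanish off $\Omega_\Lambda$.

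Choose a smooth probability density $m$, supported in an interval $[\Lambda_0,\ve]$ with $\Lambda_0>0$, such that $\Lambda m+\Lambda^2|m'|\le\ve$. This is possible because $\int_0^\ve d\Lambda/\Lambda=\infty$. Set
\[
\cU_1(f)=-\int m(\Lambda)\int w_\Lambda\,dx\,d\Lambda,\qquad\phi=-\int m(\Lambda)\tau_\Lambda\,d\Lambda .
\]
Using the components of $\Omega_\Lambda$ as competitors in (\ref{w}) for another density $\tilde f$, we obtain $\cU_1(\tilde f)\le\cU_1(f)+\int\phi(\tilde f-f)$. The bound on $|\Omega_\Lambda|$ gives
\[
|\phi'|\le\Lambda_0^{-1}|f|,\qquad|\phi|\le\Lambda_0^{-2}|f|^2,\qquad0\le-\cU_1(f)\le\Lambda_0^{-2}|f|^3 .
\]
Both $\phi$ and $\cU_1(f)$ vanish if $\sup f\le\Lambda_0$.

By (\ref{w}), $w_\Lambda(x)$ is convex in $\Lambda$, and $-\tau_\Lambda(x)$ is a subgradient. Hence $\phi=-\int m'(\Lambda)w_\Lambda\,d\Lambda$, and
\begin{equation}\label{phi2}
\phi''=\int_0^{f^*}m(\Lambda)\,d\Lambda-(f^*-f)\,m(f^*).
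\end{equation}
Thus $-\ve\le\phi''\le1$, and $\phi''=1$ where $f>\ve$.

To estimate $\phi'''$ we argue as in \cite{Kin}. Being a supremum of countably many convolutions, $f^*$ belongs to $H^1$ and satisfies $|(f^*)'|\le\sup_kk*|f'|$ almost everywhere. In particular $\phi\in H^3(\R)$. Let $M_f$ be the uncentered maximal operator for the measure $f\,dx$. It is bounded on $L^2(f\,dx)$ with an absolute constant, as for any measure on the line. Each $k$ is an average of normalized indicators of intervals containing $0$, so $|(f^*)'|\le f^*M_f(f'/f)$. Differentiating (\ref{phi2}), we get
\[
\int|\phi'''|^2f\lesssim\ve^2\int\big(|f'/f|+M_f(f'/f)\big)^2f\lesssim\ve^2\int\big|(\sqrt f)'\big|^2 .
\]

Now let $f_i(x_i)=\int|v|^2dx'$ be the marginals of $|v|^2$, and let $\phi^i$ be the corresponding functions. Define $\cU(v)=\sum_i\cU_1(f_i)$ and $\phi_v(x)=\sum_i\phi^i(x_i)$. We have
\[
\|(\sqrt{f_i})'\|_{L^2}\le\|\partial_iv\|_{L^2},\qquad\sup f_i\le2\|v\|_{L^2}\|\nabla v\|_{L^2}.
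\]
So (i), (ii), (iii), (v) and (vi) hold if $\kappa_\ve$ is small, with $\ve_j=0$. Finally, $d-\Delta\phi_v\le2\sum_i1_{\{f_i\le\ve\}}$. Since $\alpha\le\frac4{d-1}$, the Gagliardo--Nirenberg inequality on each slice gives $\int|v|^{\alpha+2}dx'\lesssim f_i^{\alpha/2}\int|\nabla v|^2dx'$. This proves (iv).

\subsection{The case $1<s<2$: a single scale}
Here $q_*=\frac4\alpha+\frac{s-1}2$, so that $q_*<d-1$. The building block is the dual form of a quadratic transport problem with a density constraint; compare \cite{Brenier}. Let $\mathcal K$ be the set of convex functions $\psi:\R^d\to\R$ such that
\[
p_\psi:=\frac{|x|^2}2-\psi\ge0\qquad\text{and}\qquad\Pi(\psi):=\int\Big(\psi^*(y)-\frac{|y|^2}2\Big)dy<\infty,
\]
where $\psi^*$ is the Legendre transform. For all $x,y$ we have $\psi^*(y)-|y|^2/2\ge\big(p_\psi(x)-|x-y|^2/2\big)_+$. Since $p_\psi$ is nonnegative and $D^2p_\psi\le I$, it follows that
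\begin{equation}\label{pbounds}
\int p_\psi\,dx\le\Pi(\psi),\qquad\sup p_\psi\lesssim\Pi(\psi)^{\frac2{d+2}},\qquad|\nabla p_\psi|^2\le2p_\psi .
\end{equation}

\begin{lemma}\label{L:MA}
There is $C_0=C_0(d)$ with the following property. Let $M>0$, and let $\mu\ge0$ be a continuous function with $\int\mu\le M$. Suppose that $\psi$ minimizes
\[
\mathcal J(\psi)=-\int p_\psi\,\mu\,dx+M\Pi(\psi)\quad\text{over}\quad\mathcal K_0:=\{\psi\in\mathcal K:\Pi(\psi)\le C_0\}.
\]
Then $\det D^2\psi\ge\mu/M$ almost everywhere, where $D^2\psi$ is the Alexandrov Hessian. If $\mu\le M/2$ everywhere, then $\psi=|x|^2/2$.
\end{lemma}

\begin{proof}
We have $\mathcal J(|x|^2/2)=0$. By (\ref{pbounds}), $\mathcal J\ge M(\Pi-C\Pi^{2/(d+2)})$, which is positive off $\mathcal K_0$ if $C_0$ is large. So $\psi$ minimizes $\mathcal J$ over all of $\mathcal K$. If $\mu\le M/2$, then $\mathcal J\ge M\Pi/2$ by (\ref{pbounds}), which proves the last claim.

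Let $B$ be a closed ball. Take $g\in C_c(\R^d)$ with $0\le g\le1$ and $g=1$ near the compact set $\partial\psi(B)$, and let $\psi_t=(\psi^*+tg)^*$. Then $\psi_t\le\psi$ and $\Pi(\psi_t)\le\Pi(\psi)+t\int g$. For small $t>0$ we also have $\psi_t\le\psi-t$ on $B$. By minimality, $\int_B\mu\le M\int g$, and so $\int_B\mu\le M|\partial\psi(B)|$. It remains to shrink $B$ to a point at which $\psi$ is twice differentiable.
\end{proof}

Fix $g_0,g_1\in C_c^\infty$ with values in $[0,1]$, such that $g_0=1$ on $B_1$, $\operatorname{supp}g_0\subset B_2$, $g_1=1$ on $B_5$ and $\operatorname{supp}g_1\subset B_6$. Fix an even, smooth probability density $\eta$, supported in $B_9$ and positive on $\overline{B_8}$, and let $\eta_A=A^d\eta(A\,\cdot)$. Let $\Lambda=\Lambda(d)\ge1$ be a large constant, chosen in Step 1 below. For $A\ge100$ and $\psi\in\mathcal K_0$ define
\[
\chi^A[\psi]=-\eta_A*(g_0p_\psi)+\Lambda\Pi(\psi)g_1 .
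\]
This function is smooth and supported in $B_6$, and it vanishes when $\psi=|x|^2/2$. By (\ref{pbounds}),
\begin{equation}\label{chiA}
|\nabla^k\chi^A[\psi]|\lesssim A^{(k-1)_+}\quad(0\le k\le3),\qquad D^2\chi^A[\psi]=\eta_A*(g_0D^2\psi)+O(1).
\end{equation}
In the last formula $D^2\psi$ is the distributional Hessian. It is a nonnegative matrix-valued measure, and it dominates the Alexandrov Hessian.

\subsection{The case $1<s<2$: all scales}
Fix $s<s_1<s_2<s_3<2$, and put $\gamma=1-\frac{s_2}2$ and $a=\frac1{2(d+6)}$. For $j\ge1$ let
\[
A_j=j^a,\qquad\ell_1=1,\qquad\ell_{j+1}=\ell_j/A_j,\qquad\tau_j=j^{-1-a\gamma/2}.
\]
The lengths $\ell_j$ decay faster than any power of $j$. We use only the scales $j\ge j_0$. Here $j_0$ is large depending on $\ve$, and in particular $\sum_{j\ge j_0}\tau_j\le\ve$.

Consider families $\Psi=(\psi_{j,z})$ of elements of $\mathcal K_0$, indexed by $j\ge j_0$ and $z\in\ell_jd^{-1/2}\mathbb Z^d$. Define
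\[
\chi_\Psi(y)=\sum_{j,z}\tau_j\ell_j^2\,\chi^{A_j}[\psi_{j,z}]\Big(\frac{y-z}{\ell_j}\Big),\qquad\phi_\Psi(x)=\min_y\Big\{\frac{|x-y|^2}2+\chi_\Psi(y)\Big\},
\]
\[
\cU(v)=\min_\Psi\Big\{\int\phi_\Psi|v|^2dx+\sum_{j,z}\tau_j\ell_j^{2+s_3}\Pi(\psi_{j,z})\Big\}.
\]
For each $j$ the supports of the terms have bounded overlap. By (\ref{chiA}), $\chi_\Psi$ is $C^1$ and
\begin{equation}\label{chi}
|\chi_\Psi|+|\nabla\chi_\Psi|\lesssim\ve,\qquad D^2\chi_\Psi\ge-C\ve I .
\end{equation}

The minimum defining $\cU(v)$ is attained. Indeed, along a minimizing sequence we may assume, by (\ref{pbounds}), that each $\psi_{j,z}$ converges locally uniformly and that each number $\Pi(\psi_{j,z})$ converges. The functional is increasing in these numbers, and $\Pi$ is lower semicontinuous by Fatou's lemma. So the limit is a minimizer.

Fix a minimizer $\Psi$, and write $\chi=\chi_\Psi$ and $\phi_v=\phi_\Psi$. Property (i) is immediate. The choice $\psi_{j,z}\equiv|x|^2/2$ shows that $\cU\le0$.

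By (\ref{chi}), $\Theta(y):=y+\nabla\chi(y)$ is a homeomorphism of $\R^d$ whose inverse $T$ is $2$-Lipschitz. The minimum defining $\phi_v(x)$ is attained at $y=T(x)$. Let $f$ be the measure $|v|^2dx$, and let $\sigma$ be its image under $T$, so that $\sigma(B)=f(\Theta(B))$. For any other family $\Psi'$,
\[
\int\phi_{\Psi'}\,df\le\frac12\int|x-T(x)|^2df+\int\chi_{\Psi'}\,d\sigma,
\]
with equality for $\Psi'=\Psi$. Consequently each $\psi_{j,z}$ is a minimizer in Lemma \ref{L:MA}, with
\begin{equation}\label{muM}
\mu=g_0\,(\eta_{A_j}*\sigma_{j,z}),\qquad M=\Lambda\int g_1\,d\sigma_{j,z}+\ell_j^{s_3}.
\end{equation}
Here $\sigma_{j,z}$ is the image of $\sigma$ under $y\mapsto(y-z)/\ell_j$. We call $(j,z)$ \emph{active} if $\psi_{j,z}\ne|x|^2/2$.

\medskip
\textbf{Step 1: an active pair costs kinetic energy.} Let $(j,z)$ be active, and write $A=A_j$, $\ell=\ell_j$. Let $L$ be the identity plus the Hessian at $z$ of the terms of $\chi$ with scale index $k<j$. Then $\frac12I\le L\le CAI$. Put $\Theta_0(y)=\Theta(z)+L(y-z)$. On $B(z,8\ell)$, (\ref{chiA}) gives
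\[
|\Theta-\Theta_0|\lesssim\ell^2\sum_{j_0\le k<j}\frac{\tau_kA_k^2}{\ell_k}+\sum_{k\ge j}\tau_k\ell_k\lesssim\tau_jA^2\ell_{j+1}.
\]
Since $\tau_jA_j^2\to0$, we have $|\Theta-\Theta_0|\le\ell_{j+1}/2$ there if $j_0$ is large. Both $\Theta^{-1}$ and $\Theta_0^{-1}$ are $2$-Lipschitz. So every ball $B(y,\rho)\subset B(z,8\ell)$ satisfies
\begin{equation}\label{incl}
\Theta_0\big(B(y,\rho-\ell_{j+1})\big)\subset\Theta\big(B(y,\rho)\big)\subset\Theta_0\big(B(y,\rho+\ell_{j+1})\big).
\end{equation}

By Lemma \ref{L:MA}, $\mu>M/2$ at some point. This point corresponds to some $y\in B(z,2\ell)$. Consider the ellipsoids
\[
U_1=\Theta_0(B(y,10\ell_{j+1}))\ \subset\ U_2=\Theta_0(B(z,4\ell))\ \subset\ U_3=\Theta_0(B(z,7\ell)).
\]
By (\ref{muM}) and (\ref{incl}),
\begin{equation}\label{active}
\Lambda f(U_2)+\ell^{s_3}\le C_dA^df(U_1),\qquad|U_1|\le C_dA^{-d}|U_2|,
\end{equation}
where $C_d$ does not depend on $\Lambda$. Let $\bar v$ be the mean of $v$ on $U_3$. Since $\operatorname{diam}U_3\lesssim A\ell$, Poincar\'e's inequality gives
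\[
N:=\|v-\bar v\|_{L^2(U_3)}\lesssim A\ell\,\|\nabla v\|_{L^2(U_3)} .
\]
Moreover $|\bar v|\,|U_2|^{1/2}\le N+f(U_2)^{1/2}$. Therefore
\[
f(U_1)^{1/2}\le N+|\bar v|\,|U_1|^{1/2}\le2N+C_d\Lambda^{-1/2}f(U_1)^{1/2}.
\]
Choose $\Lambda=4C_d^2$, with $C_d\ge1$. Then $f(U_1)\le16N^2$. By (\ref{active}), $f(U_2)+\ell^{s_3}\lesssim A^dN^2$. Since $|U_3|\lesssim|U_2|$, we conclude that
\begin{equation}\label{cost}
\ell_j^{s_3}+f(U_3)\lesssim A_j^{d+2}\ell_j^2\int_{U_3}|\nabla v|^2 .
\end{equation}
Because $s_3<2$, only finitely many pairs are active. If $j_0$ is large, none is active when $\|\nabla v\|_{L^2}\le1$. This proves (v), and shows that $\chi$ and $\phi_v$ are smooth.

Let $\Omega_j$ be the union of the balls $B(z,6\ell_j)$ over the active pairs $(j,z)$. By (\ref{incl}),
\[
\Theta(B(z,6\ell_j))\subset U_3\subset\Theta(B(z,8\ell_j)).
\]
So for fixed $j$ the sets $U_3$ have bounded overlap, and (\ref{cost}) yields
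\begin{equation}\label{Omega}
\sigma(\Omega_j)\lesssim A_j^{d+2}\ell_j^2\|\nabla v\|_{L^2}^2 .
\end{equation}

\medskip
\textbf{Step 2: proof of (ii), (iii) and (vi).} Let $H=D^2\chi$. Then
\begin{equation}\label{moreau}
\nabla\phi_v=(\nabla\chi)\circ T,\qquad D^2\phi_v=I-(I+H\circ T)^{-1}.
\end{equation}
Together with (\ref{chi}) and $|\phi_v|\le\sup|\chi|$, this gives (ii). It also gives $|\nabla\Delta\phi_v|\lesssim|\nabla H|\circ T$.

By (\ref{chiA}), $|\nabla H|\lesssim\sum_j\tau_jA_j^2\ell_j^{-1}1_{\Omega_j}$. The coefficients grow at least geometrically, so this sum is comparable to its last nonzero term. By (\ref{Omega}),
\[
\int|\nabla\Delta\phi_v|^2df\lesssim\sum_j\tau_j^2A_j^4\ell_j^{-2}\sigma(\Omega_j)\lesssim\sum_{j\ge j_0}\tau_j^2A_j^{d+6}\,\|\nabla v\|_{L^2}^2\le\sum_{j\ge j_0}j^{-3/2}\,\|\nabla v\|_{L^2}^2 .
\]
This proves (iii) for large $j_0$.

Let $r_j=A_j^2\ell_j$. For an active pair we have $\operatorname{diam}U_3<r_j\le1$ if $j_0$ is large. Also (\ref{active}) gives $f(U_3)\gtrsim A_j^{-d}\ell_j^{s_3}$, so $f(U_3)\ge r_j^2$. Hence $U_3\subset D_{r_j}(v)$, and
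\[
-\cU(v)\le-\int\phi_v\,df\le-\int\chi\,d\sigma\lesssim\sum_j\tau_j\ell_j^2\,\sigma(\Omega_j)\le\sum_{j\ge j_0}\tau_jr_j^2\,f(D_{r_j}(v)).
\]
This proves (vi).

\medskip
\textbf{Step 3: the Hessian at dense points.} Let $J_0\gg j_0$, and take $\kappa_\ve\le1$. We say that $x$ is \emph{dense} if $f(B(x,\ell_J))\ge\ell_J^{s_1}$ for some $J\ge J_0$. We claim that, if $J_0$ is large,
\begin{equation}\label{dense}
\Delta\phi_v(x)\ge d-1-C\ve\ge q_*\qquad\text{at every dense point }x .
\end{equation}
Put $y=T(x)$ and
\[
n_j=\max\big\{\sigma(B(y,7\ell_j)),\ \ell_j^{s_3}\big\},\qquad j\ge1 .
\]
This sequence is nonincreasing and $n_1=1$. Since $T$ is $2$-Lipschitz, $n_J\ge\ell_J^{s_1}$. We call $j<J$ \emph{good} if $n_{j+1}\ge A_j^{-s_2}n_j$. Then
\[
\prod_{j<J}A_j^{-s_1}=\ell_J^{s_1}\le n_J\le\prod_{j<J,\ j\text{ not good}}A_j^{-s_2}.
\]
Taking logarithms, we get $\sum_{j\text{ good}}\log j\ge(1-\frac{s_1}{s_2})\log\big((J-1)!\big)$. So there are at least $cJ$ good indices, where $c>0$ depends only on $s_1$ and $s_2$.

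Let $j\ge j_0$ be good, and write $A=A_j$. Then $n_{j+1}\ge A^{-s_2}\ell_j^{s_3}>\ell_{j+1}^{s_3}$, and so $\sigma(B(y,7\ell_{j+1}))=n_{j+1}\ge A^{-s_2}n_j$. Take a grid point $z$ with $|y-z|\le\ell_j/2$, and put $\tilde y=(y-z)/\ell_j$. In (\ref{muM}) we have $M\lesssim n_j$, and $\mu\gtrsim A^dn_{j+1}$ on $B(\tilde y,1/A)$. By Lemma \ref{L:MA}, $\det D^2\psi_{j,z}\gtrsim A^{d-s_2}$ almost everywhere on this ball. The function $\det^{1/d}$ is concave and monotone on nonnegative matrices. With (\ref{chiA}), we find that
\[
H_j:=\big(\eta_A*(g_0D^2\psi_{j,z})\big)(\tilde y)\ge0\qquad\text{satisfies}\qquad\det H_j\gtrsim A^{d-s_2},\quad\|H_j\|\lesssim A .
\]
Let $\mathrm e_1\le\mathrm e_2$ denote the two smallest eigenvalues of a symmetric matrix. Then $(\mathrm e_1\mathrm e_2)(H_j)\gtrsim A^{2-s_2}$, and hence $(\mathrm e_1+\mathrm e_2)(H_j)\gtrsim A_j^\gamma$.

By (\ref{chiA}), $H(y)\ge\sum\tau_jH_j-C\ve I$, where the sum runs over the good $j\ge j_0$. The function $\mathrm e_1+\mathrm e_2$ is monotone and superadditive, and $\tau_jA_j^\gamma\ge J^{-1+a\gamma/2}$ for $j<J$. Therefore
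\[
2\mathrm e_2(H(y))\ge c'(cJ-j_0)J^{-1+a\gamma/2}-C\ve\ge2/\ve
\]
if $J_0$ is large. By (\ref{moreau}), $d-1$ eigenvalues of $D^2\phi_v(x)$ are at least $1-\ve$, and the remaining one is at least $-C\ve$. This proves (\ref{dense}).

\medskip
\textbf{Step 4: proof of (iv).} Increase $J_0$ so that $\ell_J^{s_1}\le\ve\ell_{J+1}^s$ for all $J\ge J_0$. Then choose $\kappa_\ve$ with $\kappa_\ve^2\le\ve\ell_{J_0}^s$. If $x$ is not dense, then $f(B(x,r))\le\ve r^s$ for every $r>0$.

We now use Hedberg's argument \cite{Hedberg}. Let $\mathbf M$ be the Hardy--Littlewood maximal operator. We compare $v(x)$ with the mean of $v$ on $B(x,r)$, and recall that $\frac{d-s}2=\frac2\alpha$. For almost every such $x$ and all $r>0$, we get
\[
|v(x)|\lesssim r\,\mathbf M(\nabla v)(x)+\ve^{1/2}r^{-2/\alpha}.
\]
Optimizing in $r$ gives $|v(x)|^{\alpha+2}\lesssim\ve^{\alpha/2}\mathbf M(\nabla v)(x)^2$. By (\ref{dense}) and (ii),
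\[
\int(q_*-\Delta\phi_v)_+|v|^{\alpha+2}\lesssim\ve^{\alpha/2}\|\mathbf M(\nabla v)\|_{L^2}^2\lesssim\ve^{\alpha/2}\|\nabla v\|_{L^2}^2 .
\]
This completes the proof of Proposition \ref{P:weights}.\qed

\section{Uniqueness and the classification result}\label{s:uniq}
\subsection{Uniqueness}
Let $a_\pm(h)=\langle h,i\cY_\mp\rangle$. By Lemma \ref{L:Y}, these functionals are continuous on $\dot H^1$, $L^2$ and $\dot H^{-1}$. If $i\partial_th=\bL h-g$, then
\begin{equation}\label{ode}
\frac d{dt}a_\pm(h)=\mp e_0a_\pm(h)+a_\pm(ig).
\end{equation}
Fix $0<\gamma_0<\min\{c,e_0\}$, where $c$ is the constant of Lemma \ref{L:trap}(b).

\begin{lemma}\label{L:uniq}
There is $\ve_0>0$ with the following property. Let $h\in C([0,\infty);\dot H^1)$ solve $i\partial_th=\bL h-g$, and assume that
\[
\|h(t)\|_{\dot H^1}=O(e^{-\gamma_0t}),\qquad\|g(t)\|_{X'}\le\ve_0\|h(t)\|_X,\qquad a_+(h(0))=0 .
\]
Then $h\equiv0$.
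\end{lemma}

\begin{proof}
\textbf{Step 1.} Suppose that there are nonzero counterexamples $h_n$ with constants $\ve_n\to0$. Normalize them by
\[
\sup_{t\ge0}e^{\gamma_0t}\|h_n\|_{L^2(t,t+1;X)}=1 .
\]
Choose $t_n$ at which this quantity is at least $\frac12$, and let $k_n(t)=e^{\gamma_0t_n}h_n(t_n+t)$ for $t\ge0$. Then
\[
\|k_n\|_{L^2(0,1;X)}\ge\tfrac12,\qquad\|k_n\|_{L^2(t,\infty;X)}\lesssim e^{-\gamma_0t}.
\]
Since $\gamma_0<e_0$, (\ref{ode}) gives $|a_+(h_n(t))|\lesssim\ve_ne^{-\gamma_0t}$. Hence $a_+(k_n(t))\to0$ for every $t\ge0$. Since $h_n(t)\to0$ as $t\to\infty$, Duhamel's formula gives
\begin{equation}\label{duh}
k_n(t)=-i\int_t^\infty e^{i(t-t')\Delta}\big(\bV k_n+G_n\big)(t')\,dt',\qquad\|G_n\|_{L^2(0,\infty;X')}\lesssim\ve_n .
\end{equation}

\textbf{Step 2.} Split $V$ into a $C_c^\infty$ function and a function of norm at most $\eta$ in $L^{d/2}$. In (\ref{duh}), the second part and $G_n$ contribute $O(\eta+\ve_n)$ in $L^2_tX$. The first part gives a source that is bounded in $L^1_tL^2$. By the local smoothing estimate \cite{CS}, its contribution is bounded in $L^2_{\rm loc}H^{1/2}_{\rm loc}$. The time derivative of this contribution is bounded in $L^2_{\rm loc}H^{-2}$. So it is precompact in $L^2_{\rm loc}([0,\infty)\times\R^d)$, by the Aubin--Lions lemma.

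As $\eta$ is arbitrary, a subsequence of $k_n$ converges in $L^2_{\rm loc}$ to some $k$. The same splitting, together with the decay in time, shows that $\bV k_n\to\bV k$ in $L^2(0,\infty;X')$. By (\ref{duh}), $k_n\to k$ in $L^\infty_tL^2\cap L^2_tX$. Thus
\[
k\ne0,\qquad i\partial_tk=\bL k,\qquad a_+(k)\equiv0,\qquad\|k(t)\|_{L^2}+\|k\|_{L^2(t,\infty;X)}\lesssim e^{-\gamma_0t}.
\]

\textbf{Step 3.} Mollify $k$ in time, keeping it nonzero. The identity $(1-\Delta)k=k+i\partial_tk+\bV k$ then shows that $k\in C^1_tH^1$ and that $\|k(t)\|_{H^1}\to0$. We have $\frac d{dt}Q(k)=\langle i\partial_tk,\partial_tk\rangle=0$, so $Q(k)\equiv0$. By (\ref{ode}), $a_-(k)$ is a multiple of $e^{e_0t}$, so it vanishes as well. Therefore
\[
\langle\bL k,\re\cY_+\rangle=\tfrac{e_0}2\big(a_+(k)-a_-(k)\big)=0 .
\]
Recall that $Q(\re\cY_+)<0$ and that $Q$ has Morse index one. So $Q$ is nonnegative on the $\bL$-orthogonal complement of $\re\cY_+$, and its null vectors there belong to $\ker\bL$. Hence $\partial_tk=0$, and the decay gives $k=0$. This is a contradiction.
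\end{proof}

\begin{proposition}\label{P:uniq}
If a solution $u$ converges to $W$ in $\dot H^1$ as $t\to\infty$, then $u\equiv W$ or $u$ is a time translate of $W^+$ or $W^-$.
\end{proposition}

\begin{proof}
Any such solution has energy $E(W)$, and by Lemma \ref{L:trap}(b) it converges at the rate $e^{-ct}$. Put $a_u(t)=a_+(u(t)-W)$, which tends to $0$. Let $u$ and $\tilde u$ be two such solutions, and suppose that $a_u(t_1)=a_{\tilde u}(t_2)$ for some large $t_1,t_2$. By (\ref{lin}) and (\ref{Rlip}), Lemma \ref{L:uniq} applies to $h=u(t_1+\cdot)-\tilde u(t_2+\cdot)$. So $u$ and $\tilde u$ are time translates of each other.

Taking $\tilde u=W$, we see that if $u\not\equiv W$, then $a_u$ does not vanish for large $t$. It therefore has an eventual sign. By the intermediate value theorem, two solutions with the same eventual sign are time translates of each other. The solutions $W^+$ and $W^-$ are not, because one is supercritical and the other is subcritical. So they have opposite signs, and $u$ is a translate of one of them.
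\end{proof}

\subsection{Proof of the main results}
\begin{proof}[Proof of Theorem \ref{T1}]
Take $W^\pm$ from Proposition \ref{P:exist}. Since $W^-$ converges to $W$, it has infinite $S(0,\infty)$ norm. By Proposition \ref{P:sub} and Theorem \ref{T:CP}(a), it is global and scatters backward in time. By Proposition \ref{P:super}, $W^+$ blows up in finite negative time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Part (b) follows from Proposition \ref{P:HS}. In case (a), suppose that $u$ does not scatter in both directions. After a time reversal we may assume $\|u\|_{S(0,T_+)}=\infty$. In case (c), suppose that the lifespan is unbounded. After a time reversal we may assume $T_+=\infty$. By Proposition \ref{P:sub} or Proposition \ref{P:super}, $u(t)$ converges to some $W_{[\theta,\lambda]}$. After a phase rotation and a scaling, Proposition \ref{P:uniq} applies. The sign of $K(u_0)-K(W)$ identifies $u$ as $W^-$ in case (a), and as $W^+$ in case (c).
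\end{proof}

\appendix
\section{Spectral properties of the linearized operator}
\begin{proof}[Proof of Lemma \ref{L:Q}]
Since $V\in L^{d/2}$, the operator $(-\Delta)^{-1}V$ is compact and self-adjoint on $\dot H^1$. We compute the values of $\mu$ for which $-\Delta f=\mu Vf$ has a nonzero solution. Put
\[
n=\frac2\alpha=\frac{d-2}{2-b},\qquad n_k=\frac{2k+d-2}{2-b},\qquad e^{2\tau}=\frac{r^{2-b}}{(d-2)(d-b)} .
\]
For $f=r^{-\frac{d-2}2}g(\tau)Y_k$, where $Y_k$ is a spherical harmonic of degree $k$, the equation becomes
\[
-g''+n_k^2g=\mu\,n(n+1)\operatorname{sech}^2(\tau)\,g,\qquad g\in H^1(\R).
\]
This is the classical P\"oschl--Teller problem. Its eigenvalues are simple, and they are given by
\[
\mu\,n(n+1)=(n_k+j)(n_k+j+1),\qquad j=0,1,2,\dots
\]
We have $n_0=n$, and $n_k>n+1$ for $k\ge1$ because $b>0$. So the two smallest eigenvalues are $1$ and $\frac{n+2}n=\alpha+1$, and both are simple. Their eigenfunctions are $W$ and $W_1$. The lemma follows.
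\end{proof}

\begin{proof}[Proof of Lemma \ref{L:Y}]
We work with real functions. By Lemma \ref{L:Q}, the range of $L_-:\dot H^1\to\dot H^{-1}$ is $\{f:\langle f,W\rangle=0\}$. On this range, the quantity $\|f\|_*^2:=\langle f,g\rangle$, where $L_-g=f$, is well defined and comparable to $\|f\|_{\dot H^{-1}}^2$. Let
\[
\mathcal X=\{f\in\dot H^1\cap\dot H^{-1}:\langle f,W\rangle=0\},\qquad m=\inf\{\langle L_+f,f\rangle:f\in\mathcal X,\ \|f\|_*=1\}.
\]
We split $V$ into a bounded part and a part that is small in $L^{d/2}$, and use $\|f\|_{L^2}^2\le\|f\|_{\dot H^1}\|f\|_{\dot H^{-1}}$. This gives $\langle L_+f,f\rangle\ge\frac12\|f\|_{\dot H^1}^2-C\|f\|_*^2$.

We claim that $m<0$. If $d\le6$, then $\iint W(x)W(y)|x-y|^{2-d}dx\,dy=\infty$, so $W\notin\dot H^{-1}$. The functional $\langle\cdot,W\rangle$ on $C_c^\infty$ is then unbounded for the $\dot H^1$ norm, and its kernel is dense in $\dot H^1$. The claim follows from $\langle L_+W,W\rangle<0$. If $d\ge7$, then $W,W_1\in\dot H^{-1}$ and $\langle W_1,W\rangle=-\|W\|_{L^2}^2$. So $f=W+W_1$ belongs to $\mathcal X$, and $\langle L_+f,f\rangle=\langle L_+W,W\rangle<0$.

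Write $m=-e_0^2$. A minimizing sequence is bounded in $\dot H^1\cap\dot H^{-1}$, and $f\mapsto\int Vf^2$ is weakly continuous on $\dot H^1$. A weak limit $f$ therefore satisfies $\langle L_+f,f\rangle\le m<0$ and $\|f\|_*\le1$, so it is a minimizer. The Euler--Lagrange equation reads $L_+f=-e_0^2g+c'W$, where $L_-g=f$ and $c'\in\R$. Adding a multiple of $W$ to $g$, we may assume $c'=0$. Then $g=-e_0^{-2}L_+f$ also belongs to $\dot H^{-1}$, and $\cY_\pm=f\mp ie_0g$ have the required properties.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AT} L. Aloui and S. Tayachi, \emph{Local well-posedness for the inhomogeneous nonlinear Schr\"odinger equation}, Discrete Contin. Dyn. Syst. 41 (2021).
\bibitem{Brenier} Y. Brenier, \emph{Polar factorization and monotone rearrangement of vector-valued functions}, Comm. Pure Appl. Math. 44 (1991).
\bibitem{CFM} L. Campos, L. G. Farah and J. Murphy, \emph{Threshold solutions for the $3d$ cubic INLS: the energy-critical case}, arXiv:2601.05349.
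\bibitem{CFR} L. Campos, L. G. Farah and S. Roudenko, \emph{Threshold solutions for the nonlinear Schr\"odinger equation}, Rev. Mat. Iberoam. 38 (2022).
\bibitem{CF} M. Cardoso and L. G. Farah, \emph{Blow-up solutions of the intercritical inhomogeneous NLS equation: the non-radial case}, arXiv:2105.10748.
\bibitem{CHL} Y. Cho, S. Hong and K. Lee, \emph{On the global well-posedness of focusing energy-critical inhomogeneous NLS}, arXiv:1905.10063.
\bibitem{CL} Y. Cho and K. Lee, \emph{On the focusing energy-critical inhomogeneous NLS: weighted space approach}, Nonlinear Anal. 205 (2021).
\bibitem{CS} P. Constantin and J.-C. Saut, \emph{Local smoothing properties of dispersive equations}, J. Amer. Math. Soc. 1 (1988).
\bibitem{DM} T. Duyckaerts and F. Merle, \emph{Dynamic of threshold solutions for energy-critical NLS}, Geom. Funct. Anal. 18 (2009).
\bibitem{GM} C. M. Guzm\'an and J. Murphy, \emph{Scattering for the non-radial energy-critical inhomogeneous NLS}, J. Differential Equations 295 (2021).
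\bibitem{Hedberg} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. 36 (1972).
\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998).
\bibitem{Kin} J. Kinnunen, \emph{The Hardy--Littlewood maximal function of a Sobolev function}, Israel J. Math. 100 (1997).
\bibitem{LZ} D. Li and X. Zhang, \emph{Dynamics for the energy critical nonlinear Schr\"odinger equation in high dimensions}, J. Funct. Anal. 256 (2009).
\bibitem{Lieb} E. H. Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. 118 (1983).
\bibitem{Lions} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case, Part 2}, Rev. Mat. Iberoam. 1 (1985).
\bibitem{LYZ} X. Liu, K. Yang and T. Zhang, \emph{Dynamics of threshold solutions for the energy-critical inhomogeneous NLS}, arXiv:2409.00073.
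\bibitem{LiuZhang} X. Liu and T. Zhang, preprint on subthreshold scattering for the energy-critical inhomogeneous NLS (2024), as quoted in \cite[Theorem 1.1, Sections 2.2 and 6.1]{LYZ}.
\bibitem{MMYZZ} Z. Ma, C. Miao, K. Yang, X. Zhang and J. Zheng, \emph{Threshold and below-threshold dynamics for the energy-critical NLS: the higher-kinetic-energy regime}, arXiv:2610.22447.
\bibitem{MR} F. Merle and P. Rapha\"el, \emph{Blow up of the critical norm for some radial $L^2$ super critical nonlinear Schr\"odinger equations}, Amer. J. Math. 130 (2008).
\bibitem{Park} D. Park, \emph{Global well-posedness and scattering for the focusing energy-critical inhomogeneous nonlinear Schr\"odinger equation with non-radial data}, arXiv:2410.12321.
\bibitem{Yang} B. Yang, \emph{Finite-time blowup for the 3D focusing cubic nonlinear Schr\"odinger equation}, arXiv:2611.40675.
\bibitem{Half} \emph{Finite-time blowup for focusing nonlinear Schr\"odinger equations with $0<s_c\le1/2$}, arXiv:2612.14554.
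\end{thebibliography}

\end{document}
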